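# Spiral superfluids from quantum disorder in a non-Abelian flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling ground state of Rashba spin-orbit coupled (SOC) spinor bosons in a square lattice when the lower band has four minima. Matching upper and lower bounds on the full Hamiltonian, in the thermodynamic limit and at any filling, give the energy through order $U^2\ln U$ and fix the local order. On the line $\alpha=\pi/2$, the plane wave proposed earlier is not the ground state at the spin-isotropic point $\lambda=1$ when $\beta_c<\beta<\beta_*$, where $\sin^2\beta_*=(\sqrt7-1)/2$. A non-coplanar and a coplanar spin spiral intervene between the plane-wave and stripe phases, and we find their boundaries in closed form. We also solve the four-minimum region at $\alpha<\pi/2$. For two minima at $\alpha=\pi/2$, we prove that the Bogoliubov zero-point energy selects the plane wave at every coupling. The resulting one-loop roton gap has exponent $1/2$ and the same amplitude on both sides of $\lambda=1$.

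---

Mean-field theory often leaves a SOC condensate degenerate, so that quantum fluctuations choose the state. In the continuum, Bogoliubov calculations have favored both a spin spiral [3] and a plane wave [4]. For a dilute gas with a ring of minima, Gopalakrishnan, Lamacraft and Goldbart showed that Cooper-channel scattering favors two opposite momenta [5]. Order from disorder has also been studied for spinor bosons in two-valley bands [6] and in a $\pi$ flux [7].

Sun, Wang, Ye and Deng [1] treated the square lattice with link matrices $e^{i\alpha\sigma_x}$, $e^{i\beta\sigma_y}$ at $\alpha=\pi/2$. They found a direct transition at $\lambda=1$ from a plane wave to a stripe. It goes from PW-X to Z-x below $\beta_c\approx0.288\pi$, and from PW-XY to ZY-x above it. For $\beta<\beta_c$ they evaluated the zero-point energy numerically and reported gap exponents $1/2$ and $1$ on the two sides. Sun and Ye [2] recently developed this analysis further, with the same exponents.

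In this paper we solve the selection problem with four minima without the Bogoliubov approximation (Theorem 1). This adds two phases to the diagram of Ref. [1] and extends it away from $\alpha=\pi/2$. The mechanism is a discrete-valley version of that in Ref. [5], here competing with an Umklapp process. With two minima, we replace the numerical selection by an exact formula (Theorem 2) and correct the gap exponent.

Up to a multiple of the particle number, the Hamiltonian of Ref. [1] is

$$H=\sum_{\mathbf k}\psi_{\mathbf k}^\dagger h(\mathbf k)\psi_{\mathbf k}+\frac U2\sum_{\mathbf r}:\!n_{\mathbf r}^2\!:+\,U(\lambda-1)\sum_{\mathbf r}n_{\mathbf r\uparrow}n_{\mathbf r\downarrow},\tag{1}$$

$$h(\mathbf k)=2t\,[\eta-\cos(k_x+\alpha\sigma_x)-\cos(k_y+\beta\sigma_y)].$$

The bands are $E_\pm(\mathbf k)$, and $\eta$ is chosen so that $\min E_-=0$. We write $e$ for the ground-state energy per site in the thermodynamic limit [8] at filling $n$. An overline denotes a lattice average.

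## RESULTS

**1. The mean-field manifold with four minima.** Take $0<\beta\le\alpha\le\pi/2$ with $\beta<\pi/2$. The case $\beta>\alpha$ follows by exchanging $x$ and $y$. Put $a=\sin^2\alpha$ and $b=\sin^2\beta$. The band has four minima when $b>a\cos\beta$, which at $\alpha=\pi/2$ means $\beta>\beta_c$. Define

$$w=\sin^2\phi=\frac{b^2-a^2(1-b)}{ab(a+b)}\in(0,\tfrac12],\qquad \nu=\frac1{4\pi t\sqrt{(a+b)w(1-w)}}.\tag{2}$$

As shown in Methods 1, $\nu$ is the density of states of one valley. The minima are $\mathbf K_1=-\mathbf K_3=(k_1,k_0)$ and $\mathbf K_2=-\mathbf K_4=(-k_1,k_0)$, where $\tan k_1=\tan\alpha\cos\phi$ and $\tan k_0=\tan\beta\sin\phi$. Their Bloch states are

$$\Phi_j=e^{i\mathbf K_j\cdot\mathbf r}\chi_j,\qquad \chi_j=\frac1{\sqrt2}\begin{pmatrix}e^{-i\phi_j/2}\\-e^{i\phi_j/2}\end{pmatrix},\qquad \phi_j=\phi,\ \pi-\phi,\ \pi+\phi,\ -\phi .$$

Let $\mathcal Z$ be their span. The mean-field minimizers at $\lambda=1$ form the set $\mathcal M$ of all $\Phi\in\mathcal Z$ with $|\Phi(\mathbf r)|=1$ on every site. This set contains the states

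$$\Phi=d_1\Phi_1+d_3\Phi_3,\qquad |d_1|^2+|d_3|^2=1,\qquad m=|d_1|^2-|d_3|^2.\tag{3}$$

With $\Theta=2\mathbf K_1\cdot\mathbf r+\text{const}$, their spin $\mathbf s=\Phi^\dagger\boldsymbol\sigma\Phi$ is

$$\mathbf s=-m(\cos\phi,\sin\phi,0)+\sqrt{1-m^2}\,(\sin\phi\sin\Theta,\,-\cos\phi\sin\Theta,\,\cos\Theta).\tag{4}$$

For $\alpha<\pi/2$, $\mathcal M$ consists of these states and their mirror images (compare Ref. [9]). For $\alpha=\pi/2$, it consists of their images under the $U(1)_{soc}$ rotations $R_\vartheta=\exp[-i\vartheta(-1)^x\sigma_y/2]$, which commute with $h$. In both cases the degeneracy in $m^2$ is accidental.

**2. The many-body ground state with four minima.** Two condensate bosons scatter into the valleys $i,j$ with amplitude $T_{ij}$. The total weight of these processes is $W$:

$$T_{ij}=\overline{(\Phi_i^\dagger\Phi)(\Phi_j^\dagger\Phi)},\qquad W(\Phi)=\sum_{i,j=1}^4|T_{ij}|^2 .\tag{5}$$

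In two dimensions each channel carries a logarithm, so the small parameter is

$$u=\tfrac12\,\nu U\ln(t/U).$$

**Theorem 1.** *Fix $(\alpha,\beta)$ in the four-minimum region, $n>0$ and $\delta\in\mathbb R$. Set $\lambda=1+u\delta$.*

*(i) As $U/t\to0$,*

$$e=\frac{Un^2}2\Big[1+u\min_{\mathcal M}F+o(u)\Big],\qquad F=\frac\delta2\big(1-\overline{s_z^2}\big)-W.\tag{6}$$

*(ii) Take any ground states of Eq. (1) at filling $n$ on $L\times L$ tori and average them over translations. Let $L\to\infty$ and then $U\to0$. Every local limit is a mixture of coherent states $|\sqrt n\,\Phi\rangle$ in which $\Phi$ minimizes $F$ on $\mathcal M$.*

The proof is given in Methods 2–5. Here we carry out the minimization.

*(a) The line $\alpha=\pi/2$.* For the state (3), the amplitudes present at every $\alpha$ are

$$T_{11}=d_1^2,\quad T_{33}=d_3^2,\quad T_{13}=T_{31}=d_1d_3,\quad T_{24}=T_{42}=(1-2w)d_1d_3.$$

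The last is the Cooper process $\mathbf K_1+\mathbf K_3\to\mathbf K_2+\mathbf K_4$, which a plane wave cannot use. At $\alpha=\pi/2$ one has $2\mathbf K_1\equiv2\mathbf K_2$. This adds the Umklapp amplitudes $T_{22}=wd_1^2$ and $T_{44}=wd_3^2$, which favor a plane wave.

Since $R_\vartheta$ acts unitarily on $\mathcal Z$, $W$ does not depend on $\vartheta$. Rotating Eq. (4) about $\hat y$ by $(-1)^x\vartheta$ gives $\overline{s_z^2}$. The results are

$$W=1+w^2+\tfrac12(1-m^2)D,\qquad D=(1-2w)^2-w^2=(1-w)(1-3w),\tag{7}$$

$$\overline{s_z^2}=\tfrac12(1-m^2)\cos^2\vartheta+\big[(1-w)m^2+\tfrac w2(1-m^2)\big]\sin^2\vartheta .$$

On this line $1-w=1/[b(1+b)]$. Thus $D>0$ exactly when $\beta_c<\beta<\beta_*$, where

$$\sin^2\beta_*=\frac{\sqrt7-1}2,\qquad \beta_*\approx0.362\pi .\tag{8}$$

The function $F$ is affine in each of $m^2$ and $\sin^2\vartheta$, so it suffices to compare four corners. In the order of the table below, $-2F$ equals a common constant plus $0$, $D+\delta w/2$, $D+\delta/2$ and $\delta(1-w)$. With $\Theta_y=2k_0y+\text{const}$, the ground states for $\beta_c<\beta<\beta_*$ are, up to symmetries:

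| Phase | $(m^2,\vartheta)$ | Spin $\mathbf s$ | Range |
|---|---|---|---|
| PW-XY | $(1,0)$ | $-(\cos\phi,\sin\phi,0)$ | $\delta<-\frac{2D}w$ |
| Non-coplanar spiral | $(0,\frac\pi2)$ | $(\cos\Theta_y,\,-(-1)^x\cos\phi\sin\Theta_y,\,-\sin\phi\sin\Theta_y)$ | $-\frac{2D}w<\delta<0$ |
| Coplanar spiral | $(0,0)$ | $(-1)^x(\sin\phi\sin\Theta_y,\,-\cos\phi\sin\Theta_y,\,\cos\Theta_y)$ | $0<\delta<\frac{2D}{1-2w}$ |
| ZY-x | $(1,\frac\pi2)$ | $(0,\,-\sin\phi,\,(-1)^x\cos\phi)$ | $\delta>\frac{2D}{1-2w}$ |

The single transition of Ref. [1] therefore splits into three. Across them $\overline{s_z^2}$ jumps through the values $0$, $w/2$, $1/2$ and $1-w$. At $\lambda=1$ the two spirals are related by $U(1)_{soc}$, and they lie below the plane wave by $Un^2uD/4$ per site. The direct PW-XY to ZY-x transition survives for $\beta_*<\beta<\pi/2$.

*(b) Generic SOC, $\alpha<\pi/2$.* The Umklapp channel is now closed, so

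$$W=1+(1-2w)^2\,\overline{s_z^2},\qquad \overline{s_z^2}=\tfrac12(1-m^2).\tag{9}$$

As $\lambda$ increases, the plane wave gives way to the coplanar spiral at

$$\lambda_c=1-2u(1-2w)^2+o(u),\qquad 1-2w=\frac{(a-b)(2a+2b-ab)}{ab(a+b)}.\tag{10}$$

A spin-independent interaction thus selects the spiral at every four-minimum point with $\beta<\alpha<\pi/2$. On the diagonal $\alpha=\beta$ the degeneracy at $\lambda=1$ persists at this order.

*(c) Excitations of the spiral.* This subsection uses the Bogoliubov approximation, at $\alpha=\pi/2$ and $\lambda=1$. All four valleys then have the same quadratic dispersion $\varepsilon_{\mathbf q}$. Expanding the mean square of the density (15) about $c_1=c_3$, $c_2=c_4=0$ gives four branches:

$$\omega^2=(\varepsilon_{\mathbf q}+2nUg)(\varepsilon_{\mathbf q}+2nUg'),\qquad (g,g')=(1,0),\ \big(\tfrac{1-w}2,0\big),\ \big(w,\tfrac{1-w}2\big),\ (0,0).$$

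They are the phonon, the $U(1)_{soc}$ Goldstone mode, a gapped mode and the sliding mode of the spiral. Their zero-point energy is $-\frac12Un^2u\sum(g-g')^2$ to leading order. The sum equals Eq. (7) at $m=0$, which checks $W$ independently.

The curvature of Eq. (7) in $m$ changes the last pair to $(uD/2,0)$. An incommensurate spiral therefore has a slow Goldstone mode, with velocity $\sqrt{uD/2}$ times that of sound.

**3. Order from disorder with two minima.** Now let $\alpha=\pi/2$ and $0<\beta<\beta_c$. The substitution $\psi_{\mathbf r}\to(i\sigma_x)^{-x}\psi_{\mathbf r}$ leaves the interaction unchanged. With Pauli matrices $\tau$ acting on the pair $\mathbf k,\ \mathbf k+(\pi,0)$, the hopping becomes $h=h_0-h_3\tau_z+h_1\tau_x\sigma_y$, where

$$h_0=2t[1+\cos\beta(1-\cos k_y)],\qquad h_3=2t\cos k_x,\qquad h_1=2t\sin\beta\sin k_y .$$

The condensate is a constant spinor $\chi$ with Bloch vector $\mathbf m$. PW-X has $\mathbf m=\pm\hat x$ and Z-x has $\mathbf m=\pm\hat z$. Mean-field theory requires $m_z=0$ for $\lambda<1$ and leaves $\mathbf m$ free at $\lambda=1$.

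Put $g_{1,2}=nU(1\pm\lambda)/2$ and $\mathcal D=(h_0-i\omega)^2-h_1^2-h_3^2$. Define the real quantities

$$p_\pm=2\,\mathrm{Re}\frac{h_0\pm h_3-i\omega}{\mathcal D},\qquad X+iY=\frac{2h_1}{\mathcal D},\qquad N_{ij}=(1+g_ip_+)(1+g_jp_-)-g_ig_jX^2 .$$

**Theorem 2.** *For $0\le\lambda\le1$ and every $nU/t>0$, the Bogoliubov zero-point energy per site on the mean-field manifold is*

$$e_B=\text{const}+\frac14\int\frac{d^2k\,d\omega}{(2\pi)^3}\ln\big(1+A_1m_y^2+A_2m_y^4\big),\tag{11}$$

$$A_1=\frac{Y^2(g_1^2N_{22}+g_2^2N_{11})+g_1g_2X^2(N_{12}+N_{21})}{N_{12}N_{21}},\qquad A_2=\frac{g_1^2g_2^2(X^2+Y^2)^2}{N_{12}N_{21}},$$

*and all $N_{ij}\ge1$. Hence $e_B$ increases strictly with $m_y^2$. Its only minimizers are PW-X and, at $\lambda=1$, the $U(1)_{soc}$ images of PW-X. The coefficient $B$ in $e_B\simeq\text{const}+\frac12Bm_y^2$ satisfies $0<B\le B_0$, where*

$$B_0=\frac{(nU)^2}4\int_0^{2\pi}\frac{dk_y}{2\pi}\,\frac{h_1^2}{h_0\sqrt{(h_0^2-h_1^2)(h_0^2-h_1^2-4t^2)}}.\tag{12}$$

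*For every such $\lambda$, $B/B_0\to1$ as $nU/t\to0$.*

The proof is given in Methods 6. This $B$ is the coefficient extracted numerically in Refs. [1,2].

*(a) The roton gap on both sides of $\lambda=1$.* To leading order in $U$ and $\lambda-1$, the energy near the circle $m_y=0$ is

$$\text{const}+\tfrac14Un^2(1-\lambda)m_z^2+\tfrac12Bm_y^2 .$$

At one loop, the gap is $2/n$ times the geometric mean of the two principal curvatures at the minimum [1,10]. Let $A=Un^2|1-\lambda|/2$. The curvatures are $(A,B)$ at PW-X and $(A,A+B)$ at Z-x. Therefore

$$\Delta_R^-=\sqrt{2UB(1-\lambda)}\qquad(\lambda<1),\tag{13}$$

$$\Delta_R^+=\sqrt{2UB(\lambda-1)+n^2U^2(\lambda-1)^2}\qquad(\lambda>1).\tag{14}$$

Equation (13) is the result of Ref. [1]. The linear law $\Delta_R^+=nU(\lambda-1)$ of Refs. [1,2] is Eq. (14) with $B$ omitted, and it holds only for $\lambda-1\gg2B/(n^2U)$. Closer to the transition, both gaps have exponent $1/2$ and the same amplitude.

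Symmetry explains this equality. At $\lambda=1$, $R_{\pi/2}$ maps PW-X to Z-x, so the two states share the same $B$. The perturbation pins $\vartheta$ through a potential proportional to $(\lambda-1)\cos2\vartheta$, whose curvature at the minimum is the same for either sign. The transition is a spin flop, at which $\mathbf m$ jumps from $\hat x$ to $\hat z$.

**4. Detection in cold atoms.** Time-of-flight images of a single domain distinguish the four phases in the table. With increasing $\lambda$ they show one peak, four equal peaks, two peaks at $\pm\mathbf K_1$, and two peaks separated by $(\pi,0)$. The spirals occupy a window around $\lambda=1$, the regime of atoms with nearly spin-independent interactions.

We expect the logarithm to dominate only when $nU$ is well below the barrier $2t(\eta-1-\cos\beta)$ between the valleys at $\pm k_0$. This barrier vanishes at $\beta_c$, and Theorem 1 is not claimed to be uniform there.

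## DISCUSSIONS

The two halves of the line $\alpha=\pi/2$ behave in opposite ways. For $\beta<\beta_c$, Eq. (11) makes $\hat y$ a hard axis at order $U^2$. For $\beta>\beta_c$, Eqs. (4) and (7) give

$$W=1+w^2+(1-w)\big(\overline{s_y^2}-w\big)\quad\text{on }\mathcal M,\tag{7$'$}$$

so $\hat y$ is an easy axis at the larger order $U^2\ln(t/U)$. The plane wave has $\overline{s_y^2}=w$ and the spirals have $(1-w)/2$. These values cross at $\beta_*$.

The results have different logical status. Theorem 1 concerns the full Hamiltonian and fixes the order on every finite scale as $U\to0$. It does not establish long-range order at fixed $U$. Theorem 2 is exact for the Bogoliubov Hamiltonian. The spectra in Secs. 2(c) and 3(a) are one-loop results.

The closest rigorous work treats a single band minimum, in the two-dimensional continuum [11] or on three-dimensional lattices with positive hopping [12]. Our proof borrows the cell method [13], the c-number substitution [14], and the square-completion and Gaussian trial-state techniques of Refs. [15,16]. The added ingredients are a box decomposition that keeps all four spinor zero modes exactly, and a sharp bound on the pair energy in a box.

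## Methods

We set $t=1$. The constants $C,c>0$ may depend on $\alpha,\beta,n$ and the fixed spin anisotropy, but not on $U$, $\ell$ or $\epsilon$. The constant $C_\epsilon$ may also depend on $\epsilon$.

**1. The band minima and the set $\mathcal M$.** The band $E_-(\mathbf k)/2$ is the minimum over $\phi$ of

$$\mathcal E=\eta-\cos\alpha\cos k_x-\sin\alpha\cos\phi\sin k_x-\cos\beta\cos k_y-\sin\beta\sin\phi\sin k_y .$$

Minimizing over $\mathbf k$ first gives $\eta-r_x-r_y$, with $r_x=\sqrt{1-aw}$ and $r_y=\sqrt{1-b+bw}$. This is strictly convex in $w=\sin^2\phi$. It is stationary when $a/r_x=b/r_y\equiv\kappa$, which gives $w$ and the $\mathbf K_j$.

Let $M_j$ be the Hessian of $E_-$ at $\mathbf K_j$. We evaluate the Hessian determinant of $\mathcal E$ by eliminating either $\phi$ or $\mathbf k$. Using $\partial_\phi^2\mathcal E=\kappa$,

$$\kappa\det(M_j/2)=r_xr_y\,|\partial_\phi^2(r_x+r_y)|=\kappa(a+b)w(1-w).$$

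The minima are thus nondegenerate, with $\nu=1/(2\pi\sqrt{\det M_j})$. By symmetry $M_1=M_3$ and $M_2=M_4$, and all four coincide at $\alpha=\pi/2$.

Since $\chi_i^\dagger\chi_j=\cos\frac{\phi_i-\phi_j}2$, the density of $\Phi=\sum c_j\Phi_j$ is

$$|\Phi|^2=\sum_j|c_j|^2+2\,\mathrm{Re}\big[\sin\phi\,(c_1\bar c_2-c_4\bar c_3)e^{2ik_1x}+\cos\phi\,(c_1\bar c_4+c_2\bar c_3)e^{2ik_0y}\big].\tag{15}$$

Because $0<2k_0<\pi$, uniform density requires $c_1\bar c_4+c_2\bar c_3=0$. Hence $(c_1,c_2)=d_1(z_1,z_2)$ and $(c_3,c_4)=d_3(\bar z_1,-\bar z_2)$ for some unit vector $(z_1,z_2)$. Then $c_1\bar c_2-c_4\bar c_3=z_1\bar z_2$.

For $\alpha<\pi/2$ this product must vanish, which gives Eq. (3) or its mirror image. For $\alpha=\pi/2$ only its real part must vanish, so we may take $(z_1,z_2)=(\cos\frac\vartheta2,\,i\sin\frac\vartheta2)$. This is $R_\vartheta$ applied to Eq. (3), because $(-1)^x\sigma_y\Phi_{1,3}=-\Phi_{2,4}$.

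**2. The pair propagator and the upper bound.** We prove Theorem 1(i) for any on-site two-body interaction $UV$ of the form $V=\delta_{\mathbf r\mathbf r'}(1+u\mathsf v)$. Here $\mathsf v$ is a fixed Hermitian, exchange-symmetric spin matrix. In this generality

$$F=v-W,\qquad v(\Phi)=\overline{(\Phi\otimes\Phi)^\dagger\mathsf v(\Phi\otimes\Phi)},\qquad F_*=\min_{\mathcal M}F .$$

Equation (1) is the case $\mathsf v=\frac\delta2(1-\sigma_z\otimes\sigma_z)$. For small $U$ we have $V\ge0$.

Define

$$G(\mathbf Q,\mu)=\int\frac{d^2k}{(2\pi)^2}\,[h(\mathbf k)\otimes1+1\otimes h(\mathbf Q-\mathbf k)+\mu]^{-1}.$$

For small $\mu$ it satisfies $\|G\|\le C\ln(1/\mu)$ at all $\mathbf Q$. The integrand is unbounded only near points where $\mathbf k=\mathbf K_i$ and $\mathbf Q-\mathbf k=\mathbf K_j$. At displacement $\mathbf q$ from such a point it equals

$$\frac{\chi_i\chi_i^\dagger\otimes\chi_j\chi_j^\dagger+O(q)}{\frac12\mathbf q\cdot(M_i+M_j)\mathbf q+O(q^3)+\mu}+O(1).$$

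Let $\nu_{ij}^{-1}=2\pi\sqrt{\det[(M_i+M_j)/2]}$. For $|\mathbf p|\le R\sqrt\mu$ with $R$ fixed, integration gives

$$G(\mathbf Q+\mathbf p,\mu)=\frac12\ln\frac1\mu\sum_{\mathbf K_i+\mathbf K_j\equiv\mathbf Q}\nu_{ij}\,\chi_i\chi_i^\dagger\otimes\chi_j\chi_j^\dagger+O_R(1).\tag{16}$$

We extend $W$ to all of $\mathcal Z$ as $\sum(\nu_{ij}/\nu)|T_{ij}|^2$. This agrees with Eq. (5) on $\mathcal M$, where every contributing pair has $M_i=M_j$. Writing $\Phi\otimes\Phi=\sum_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf r}f_{\mathbf Q}$, we obtain

$$\sum_{\mathbf Q}f_{\mathbf Q}^\dagger G(\mathbf Q,\mu)f_{\mathbf Q}=\tfrac\nu2W\ln(1/\mu)+O(1).\tag{17}$$

Now fix $\Phi\in\mathcal M$ and a torus with $L\in4\mathbb N$. Replace $k_0,k_1$ by the nearest allowed momenta. By Eq. (15) this keeps $|\Phi|=1$, and its kinetic cost per site vanishes as $L\to\infty$. Define

$$h^{(2)}=h\otimes1+1\otimes h,\qquad f^0=\delta_{\mathbf r\mathbf r'}\,\Phi\otimes\Phi,\qquad \mathsf k=Un\,(h^{(2)}+U)^{-1}f^0 .$$

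Take the Gaussian state with $\psi=\sqrt{n+U}\,\Phi+\varphi$, pair amplitude $\langle\varphi\varphi\rangle=-\mathsf k$ and one-body density matrix $\mathsf k\mathsf k^\dagger$ for $\varphi$. This state exists, because each singular value $\sigma$ of the symmetric kernel $\mathsf k$ obeys $\sigma^2\le\sigma^2(1+\sigma^2)$.

On each site, $|\mathsf k(\mathbf r,\mathbf r)|\le Cu$ and $\langle\varphi^\dagger\varphi\rangle\le CU^2\int(E_-+U)^{-2}d^2k\le CU$. By Eq. (17), the kinetic energy per site is

$$\frac{\langle\mathsf k,h^{(2)}\mathsf k\rangle}{2L^2}\le\tfrac12Un^2uW+O(U^2).$$

By Wick's theorem, the interaction energy per site is $\frac12Un^2(1+uv-2uW)+O(U^2)$.

It remains to fix the particle number. The representation $\mathsf k=Un\int_0^\infty e^{-sU}e^{-sh}f^0e^{-sh^T}ds$ gives $\|\mathsf k\|_{\rm op}\le n$. The number variance is therefore $O(L^2)$, and the state has at least $nL^2$ particles with probability tending to one. Since $h,V\ge0$, the $N$-particle ground energy is nonnegative and nondecreasing in $N$. Hence

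$$e\le\tfrac12Un^2(1+uF_*)+O(U^2).\tag{18}$$

**3. The kinetic energy in a box.** Simply cutting bonds would destroy the zero modes, so we cut a sum of local squares instead.

**Lemma 1.** *For small $\epsilon>0$ and all sufficiently large $\ell$, each $\ell\times\ell$ box $\Lambda$ carries an operator $h_\Lambda\ge0$ with the following properties.*

*(a) For a tiling of the torus by boxes, $h\ge\bigoplus h_\Lambda$.*

*(b) The kernel of $h_\Lambda$ is $\mathcal Z|_\Lambda$. Its positive eigenvalues obey $E_p\ge2\gamma p$ for $p=1,2,\dots$, where $\gamma=c\epsilon/\ell^2$.*

*(c) $|\xi(\mathbf r)|^2\le C\epsilon^{-1}\ln\ell\,\langle\xi,(h_\Lambda+\ell^{-2})\xi\rangle$ for all $\xi$ and $\mathbf r\in\Lambda$.*

*(d) There is a function $0\le\theta\le1$, supported in $\Lambda$ and equal to $1$ on all but $C\epsilon^3\ell^2$ of its sites, with*

$$\langle\theta\xi,h\,\theta\xi\rangle\le(1+4\epsilon)\langle\xi,h_\Lambda\xi\rangle+C_\epsilon\ell^{-2}\|\xi\|^2 .$$

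*Proof.* Let $S(\mathbf k)$ be a $C^1$ matrix with two columns and $S(\mathbf K_j)\chi_j=0$ for all $j$. Near $\mathbf K_j$ it is $O(q)$ on the lower band, where $E_-\ge cq^2$. Hence

$$S^\dagger S\le C\|S\|_{C^1}^2\,h.\tag{19}$$

By the Morse lemma, $E_-=y_1^2+y_2^2$ near each $\mathbf K_j$, with $y_{1,2}$ smooth. Choose a smooth partition $\sum_{j=0}^4\zeta_j^2=1$, where $\zeta_0$ vanishes near the minima and each other $\zeta_j$ is supported near $\mathbf K_j$. Let $P_\pm$ be the band projectors. Stacking the blocks $\zeta_0h^{1/2}$, $\zeta_jy_{1,2}P_-$ and $\zeta_jE_+^{1/2}P_+$ gives a smooth $S$ with $S^\dagger S=h$.

Approximate $S$ in $C^1$ by a trigonometric polynomial, and restore the four conditions at $\mathbf K_j$ by interpolation. Applying Eq. (19) to the difference and rescaling, we get a finite-range operator $J$ with

$$(1-2\epsilon)h\le J^\dagger J\le(1-\epsilon)h .$$

For a plaquette $\square$, let $q_\square(\xi)$ be the squared distance of $\xi|_\square$ from $\mathcal Z|_\square$. Equation (19) gives $c\sum q_\square\le h$. Define

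$$\langle\xi,h_\Lambda\xi\rangle={\sum_{\mathbf r}}'\,|(J\xi)(\mathbf r)|^2+c\epsilon\,q_\Lambda,\qquad q_\Lambda=\sum_{\square\subset\Lambda}q_\square(\xi),$$

where the prime keeps the terms that involve only sites of $\Lambda$. This satisfies (a) and annihilates $\mathcal Z$.

The four $\Phi_j$ are linearly independent on every bond, since two with the same momentum along the bond have independent spinors. Let $\mathbf c_\square\in\mathbb C^4$ be the coefficients of the best approximation to $\xi$ on $\square$. Adjacent plaquettes share a bond, so

$$\sum_{\square\sim\square'}|\mathbf c_\square-\mathbf c_{\square'}|^2\le Cq_\Lambda,\qquad |\xi(\mathbf r)|^2\le C(|\mathbf c_\square|^2+q_\square)\quad(\mathbf r\in\square).$$

The scalar Neumann Laplacian on the grid of plaquettes has $l$-th positive eigenvalue at least $cl/\ell^2$. Its normalized eigenvectors are bounded by $C/\ell$. Expanding $\mathbf c_\square$ in them and using the Schwarz inequality gives (c).

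If $\mathbf c_\square$ is orthogonal to the lowest $l$ of these eigenvectors, then $\|\xi\|^2\le C\ell^2l^{-1}q_\Lambda$. This is a set of $4l$ linear conditions on $\xi$, so the min-max principle gives (b).

For (d), let $\theta$ vanish within twice the range of $J$ from the boundary and rise linearly over a distance $\epsilon^3\ell$. The commutator $[J,\theta]$ has norm at most $C_\epsilon/\ell$. Combining this with $h\le(1-2\epsilon)^{-1}J^\dagger J$ gives (d). ∎

**4. The lower bound.** Fix $\epsilon$ and set $\ell=\lfloor\epsilon U^{-1/2}\rfloor$, so that $U\le C\epsilon\gamma$. Put $E_p'=E_p-\gamma\ge\gamma p$.

*(a) The pair energy in a box.* For $\Phi\in\mathcal Z$, let $f=V(\Phi\otimes\Phi)$ restricted to $\Lambda$. Let $f_{pq}$ be its components in the positive-energy eigenvectors of $h_\Lambda$.

**Lemma 2.** *For small $U$, uniformly over $\Phi\in\mathcal Z$ with $\overline{|\Phi|^2}=1$,*

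$$\Gamma(\Phi)\equiv\sum_{p,q}\frac{|f_{pq}|^2}{E'_p+E'_q}\le\Big(\frac\nu2W(\Phi)+C\epsilon\Big)\ell^2\ln\ell^2 .$$

*Proof.* Let $\mathcal N=h_\Lambda\otimes1+1\otimes h_\Lambda+(2C_\epsilon+1)\ell^{-2}$, with $C_\epsilon$ from Lemma 1(d). We have $\sum_q|f_{pq}|^2\le C$. Replacing the denominators by the eigenvalues of $\mathcal N$ therefore changes $\Gamma$ by at most $C_\epsilon\ell^{-2}\sum_p(\gamma p)^{-2}\le C_\epsilon\ell^2$, which is negligible. It remains to bound

$$\langle f,\mathcal N^{-1}f\rangle=\sup\{|\langle f,\Xi\rangle|^2:\ \langle\Xi,\mathcal N\Xi\rangle=1\}.$$

Split $f=\theta^2f^0+f'$, with $f^0$ also restricted to $\Lambda$. The remainder $f'$ is on-site, and $\|f'\|^2\le C(\epsilon^3+u^2)\ell^2$. Applying Lemma 1(c) to the first argument of $\Xi$ gives

$$|\langle f',\Xi\rangle|^2\le\|f'\|^2\sum_{\mathbf r}|\Xi(\mathbf r,\mathbf r)|^2\le C\epsilon^2\ell^2\ln\ell .$$

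For the main part, $\langle\theta^2f^0,\Xi\rangle=\langle f^0,(\theta\otimes\theta)\Xi\rangle$. Lemma 1(d) and the Schwarz inequality on the infinite lattice give

$$|\langle\theta^2f^0,\Xi\rangle|^2\le(1+4\epsilon)\int\frac{d^2Q'}{(2\pi)^2}\,\hat f^0(\mathbf Q')^\dagger G(\mathbf Q',\ell^{-2})\hat f^0(\mathbf Q'),$$

where $\hat f^0(\mathbf Q')=\sum_{\mathbf Q}\hat1_\Lambda(\mathbf Q'-\mathbf Q)f_{\mathbf Q}$.

The function $|\hat1_\Lambda|^2$ has total weight $\ell^2$. A fraction $O(1/R)$ of this weight lies outside radius $R/\ell$. We use Eq. (16) inside that radius and $\|G\|\le C\ln\ell$ outside. With $R=1/\epsilon$, the integral is at most $(\frac\nu2W+C\epsilon)\ell^2\ln\ell^2$. Adding the two amplitudes proves the lemma. ∎

*(b) Boxes with $N\le8n\ell^2$ particles.* Let $P_0$ project on $\mathcal Z|_\Lambda$ and put $P=P_0\otimes P_0$. Let $\varphi$ be the field of the remaining modes, $N_+$ their occupation, and $N_0=N-N_+$. We discard $(1-P)V(1-P)\ge0$. The remaining interaction terms contain at most two factors of $\varphi$.

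Next we put the four zero-mode operators in anti-normal order. Normalized zero modes are $O(1/\ell)$ on every site, so the commutators cost at most $CU(N+1)/\ell^2\le CU$.

Now insert the coherent-state resolution of the identity, $\int d\Phi\,|\Phi\rangle\langle\Phi|$, over $\mathcal Z|_\Lambda$. For a normalized $N$-particle state $\Psi$, put $\Psi_\Phi=\langle\Phi|\Psi\rangle$. Then

$$\langle H_\Lambda\rangle\ge\int d\Phi\,\langle\Psi_\Phi,\mathcal K\,\Psi_\Phi\rangle-CU,$$

$$\mathcal K=\frac U2\langle\Phi\otimes\Phi,f\rangle+\sum_pE_p\varphi_p^\dagger\varphi_p+U\Big[\varphi^\dagger(j)+\frac12\sum_{pq}f_{pq}\varphi_p^\dagger\varphi_q^\dagger+\text{h.c.}\Big].$$

Here $j$ is the contraction of $f$ with $\Phi^\dagger$. Let $\rho=\ell^{-2}\sum_\Lambda|\Phi|^2$. On every site, $|\Phi|^2\le C\rho$ and $j=|\Phi|^2\Phi+O(u\rho^{3/2})$.

Since $\varphi^\dagger(\Phi)=0$, we may subtract $\rho\Phi$ from $j$. The Schwarz inequality then bounds the linear term below by

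$$-\frac U4\sum_\Lambda(|\Phi|^2-\rho)^2-CUu^2\rho^2\ell^2-CU\rho N_+ .$$

For the pair term, put $\mathsf k_{pq}=Uf_{pq}/(E'_p+E'_q)$ and $\tilde\varphi_p=\varphi_p+\sum_q\mathsf k_{pq}\varphi_q^\dagger$. Expanding $\sum E'_p\tilde\varphi_p^\dagger\tilde\varphi_p\ge0$ gives

$$\sum_pE'_p\varphi_p^\dagger\varphi_p+\frac U2\Big[\sum_{pq}f_{pq}\varphi_p^\dagger\varphi_q^\dagger+\text{h.c.}\Big]\ge-\frac{U^2}2\Gamma-\|E'^{1/2}\mathsf k\|_{\rm op}^2N_+ .$$

We have $\mathsf k=U\int_0^\infty e^{-sE'}fe^{-sE'}ds$, together with $\|E'^{1/2}e^{-sE'}\|\le s^{-1/2}$ and $\|f\|_{\rm op}\le C\rho$. Hence $\|E'^{1/2}\mathsf k\|_{\rm op}^2\le CU^2\rho^2/\gamma$. Collecting terms,

$$\mathcal K\ge\mathcal K_0+(\gamma-CU\rho-CU^2\rho^2/\gamma)N_+,$$

$$\mathcal K_0=\frac U2\rho^2\ell^2(1-Cu^2)+\frac U4\sum_\Lambda(|\Phi|^2-\rho)^2+\frac{Uu}2\sum_\Lambda(\Phi\otimes\Phi)^\dagger\mathsf v(\Phi\otimes\Phi)-\frac{U^2}2\Gamma .$$

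The number $\mathcal K_0$ is homogeneous of degree four in $\Phi$, so we estimate it at $\overline{|\Phi|^2}=1$. Only finitely many wave vectors occur, and their Gram matrix on $\Lambda$ is $\ell^2[1+O(1/\ell)]$. Therefore

$$\sum_\Lambda(|\Phi|^2-\rho)^2\ge\tfrac12\ell^2\,\overline{(|\Phi|^2-\rho)^2}\ge\tfrac12\ell^2\,\overline{(|\Phi|^2-1)^2}.$$

Together with Lemma 2, this gives

$$\frac{2\mathcal K_0}{U\ell^2}\ge\rho^2+u\Big[\frac1{4u}\overline{(|\Phi|^2-1)^2}+F(\Phi)-C\epsilon\Big].$$

The unit sphere of $\mathcal Z$ is compact, and the first term in the bracket vanishes only on $\mathcal M$. For small $u$ the bracket is thus at least $F_*-C\epsilon$. Since $\rho=1+O(1/\ell)$ on that sphere, we obtain for all $\Phi$

$$\mathcal K_0\ge\tfrac12\tilde U\rho^2\ell^2,\qquad \tilde U=U[1+u(F_*-C\epsilon)].$$

Integration over $\Phi$ turns $\rho\ell^2$ into $N_0+4$. It turns $\rho^2\ell^4$ into $(N_0+4)(N_0+5)$, which lies between $N^2-2NN_+$ and $(N+5)^2$. The total coefficient of $N_+$ is then at least $\gamma-CU-CU^2/\gamma$, which is positive for small $\epsilon$. The ground energy of the box therefore obeys

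$$E_\Lambda(N)\ge\frac{\tilde UN^2}{2\ell^2}-CU\qquad(N\le8n\ell^2).\tag{20}$$

*(c) Summing the boxes.* Equation (20) implies

$$E_\Lambda(N)\ge\tilde U\big(nN-\tfrac12n^2\ell^2\big)-CU .$$

This bound also holds for $N>8n\ell^2$. To see this, divide the particles into groups of sizes $N_i\in[3n\ell^2,8n\ell^2]$ and drop the nonnegative interaction between groups. By Eq. (20), each group has energy at least $\tilde UnN_i$.

Summing over the boxes with Lemma 1(a) gives

$$e\ge\tfrac12\tilde Un^2-CU^2/\epsilon^2 .$$

Since $U^2=o(Uu)$ and $\epsilon$ is arbitrary, this matches Eq. (18) and proves Theorem 1(i). ∎

**5. From the energy to the state.** By Eq. (18), the translation-averaged ground states have kinetic energy $O(U)$ per site and $\langle:\!n_{\mathbf r}^2\!:\rangle\le n^2+o(1)$. They therefore have limit points in trace norm on every finite set. Let $\Omega$ be one. We reach it along a sequence $U_i\to0$, with $L_i$ so large that finite-size energy corrections per site are $o(Uu)$.

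In the limit, $\Omega(n_{\mathbf r})=n$ and $\Omega(:\!n_{\mathbf r}^2\!:)\le n^2$. Every second-quantized $q_\square$ has zero expectation, so all particles in any box occupy $\mathcal Z|_\Lambda$.

Let $\mu_\Lambda$ be the Husimi probability measure of these four modes, in the variable $\Phi$ of $|\sqrt n\,\Phi\rangle$. For finitely supported $\xi$,

$$\Omega\big(e^{\psi^\dagger(\xi)}e^{-\psi(\xi)}\big)=e^{\|P_0\xi\|^2}\int e^{\sqrt n(\langle\Phi,\xi\rangle-\langle\xi,\Phi\rangle)}\,d\mu_\Lambda .$$

As $\Lambda$ grows, $\|P_0\xi\|\to0$ and the second moments of $\mu_\Lambda$ stay bounded. A subsequence converges weakly to a probability measure $\mu$ on $\mathcal Z$, and $\Omega$ is the corresponding mixture of coherent states.

On every site, $\int|\Phi|^2d\mu=1$ and $\int|\Phi|^4d\mu\le1$. Hence $\mu$ is carried by $\mathcal M$, and $\Omega(:\!n_{\mathbf r}^2\!:)=n^2$. No second moment is lost in the limit, so $n_{\mathbf r}^2$ is uniformly integrable and all on-site quartic expectations converge.

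By Eqs. (7$'$) and (9), there is a spin matrix $\mathsf v'$ with $v'=W$ on $\mathcal M$. By part (i), the Hamiltonian built from $\mathsf v'$ has ground energy $\frac12Un^2[1+o(u)]$ per site. Using our ground states as trial states for it gives

$$0\le F_*+\int(W-v)\,d\mu=F_*-\int F\,d\mu .$$

So $\mu$ is carried by the minimizers of $F$, which proves Theorem 1(ii). ∎

**6. The Bogoliubov determinant.** At $\lambda=1$, a $U(1)_{soc}$ rotation brings any $\mathbf m$ to $m_z=0$ without changing $m_y$. We may therefore assume $m_z=0$ throughout. Write $\psi=(\sqrt n+\varphi_1)\chi+\varphi_2\,\sigma_z\chi$. Up to a constant independent of $\mathbf m$, the quadratic Hamiltonian is

$$H_2=\varphi^\dagger h\varphi+\frac12\sum_{\mathbf r,j}g_j(\varphi_{j\mathbf r}+\varphi_{j\mathbf r}^\dagger)^2 .$$

Its ground energy is $\frac12\sum_l(\omega_l-E_l)$, where $\omega_l$ are the Bogoliubov frequencies and $E_l$ the band energies.

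The interaction adds $\hat g=\mathrm{diag}(g_1,g_2)$ to all four blocks of the Nambu matrix $\mathrm{diag}(h-i\omega,\,h^T+i\omega)$. Consequently

$$\prod_l\frac{\omega^2+\omega_l^2}{\omega^2+E_l^2}=\det(1+\hat g\Pi),\qquad \Pi=(h-i\omega)^{-1}+(h^T+i\omega)^{-1},$$

and the energy is $\frac12\int\frac{d\omega}{2\pi}\ln\det(1+\hat g\Pi)$.

In the basis $(\chi,\sigma_z\chi)$, the matrix $\sigma_y$ has diagonal entries $\pm m_y$ and off-diagonal entries $\pm im_x$. Transposition also reverses $\mathbf k$, and with it the sign of $h_1$. In $\tau$ space this gives

$$\Pi=\begin{pmatrix}p_+&Z\\Z&p_-\end{pmatrix},\qquad Z=i\begin{pmatrix}-Ym_y&-Xm_x\\Xm_x&Ym_y\end{pmatrix}.$$

With $a_j^\pm=1+g_jp_\pm$, the $4\times4$ determinant is

$$\begin{aligned}a_1^+a_1^-a_2^+a_2^-&+Y^2m_y^2\,(g_1^2a_2^+a_2^-+g_2^2a_1^+a_1^-)\\&-g_1g_2X^2m_x^2\,(a_1^+a_2^-+a_2^+a_1^-)+g_1^2g_2^2\,(Y^2m_y^2-X^2m_x^2)^2 .\end{aligned}$$

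Substituting $m_x^2=1-m_y^2$ turns it into $N_{12}N_{21}(1+A_1m_y^2+A_2m_y^4)$. Each momentum pair occurs twice in the full zone, which gives Eq. (11).

For $\hat h=h_0-h_3\tau_z+h_1\tau_x\ge0$, we have

$$\begin{pmatrix}p_+&-X\\-X&p_-\end{pmatrix}=\frac{2\hat h}{\hat h^2+\omega^2}\ge0 .$$

Thus $p_\pm\ge0$ and $p_+p_-\ge X^2$, so that $N_{ij}\ge1+g_ip_++g_jp_-\ge1$. It follows that $A_2\ge0$ and that $A_1>0$ almost everywhere.

The same inequalities give $N_{jj}\le a_j^+a_j^-\le N_{12}N_{21}$. Therefore

$$A_1\le(g_1^2+g_2^2)Y^2+2g_1g_2X^2,$$

and the ratio of the two sides tends to one as $nU\to0$.

All poles of $(X+iY)^2$ lie in one half of the $\omega$ plane, so its integral vanishes. Hence

$$\int\frac{d\omega}{2\pi}X^2=\int\frac{d\omega}{2\pi}Y^2=\frac{h_1^2}{2h_0(h_0^2-h_1^2-h_3^2)} .$$

Finally, $B=\frac12\int A_1\,d^2k\,d\omega/(2\pi)^3$ and $g_1+g_2=nU$. Integrating over $k_x$ gives $B\le B_0$ with $B_0$ as in Eq. (12), and dominated convergence gives $B/B_0\to1$. ∎
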